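\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The equality case for the chiral bag invariant]{On the equality case for the chiral bag invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected compact Riemannian spin manifold with boundary. Raulot proved that the conformal infimum of the normalized first Dirac eigenvalue under the chiral bag condition satisfies
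\[
\lm(M,\pa M)\le\lm(\Sp^n_+,\pa\Sp^n_+).
\]
We prove that equality holds for every metric on every planar domain, whatever the number of holes, and that no other spin surface has this property. Equality also holds on all long cylinders $[0,\ell]\times\Sp^{n-1}$, so there is no dimension in which it characterizes the hemisphere. The proof settles the corresponding question for closed manifolds: for every $n\ge2$, a long product $\Sp^1\times\Sp^{n-1}$ with the antiperiodic spin structure has the same B\"ar--Hijazi--Lott invariant as the round sphere.
\end{abstract}

\maketitle

\section{Introduction}

The B\"ar--Hijazi--Lott invariant of a closed Riemannian spin manifold $(X^n,g,\sigma)$, $n\ge 2$, is
\[
\lm^+(X,[g],\sigma):=\inf_{\bar g\in[g]}\lambda_1^+(\bar g)\Vol(X,\bar g)^{\frac1n},
\]
where $\lambda_1^+$ is the first positive Dirac eigenvalue. Writing $\omega_n$ for the volume of the unit sphere $\Sp^n$, one has by \cite{Am03,AGHM}
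\begin{equation}\label{closed}
\lm^+(X,[g],\sigma)\le\lm^+(\Sp^n)=\frac n2\,\omega_n^{\frac1n}.
\end{equation}
A strict inequality yields a solution of the spinorial Yamabe equation \cite{Am09}, and it is known under assumptions on the mass endomorphism \cite{AHM}. The analogy with the Yamabe problem suggests that only the round sphere gives equality. This question is recorded as open by Wei and Xu \cite{WX}. They report a gap in an earlier claim of strict inequality for manifolds of dimension $n\ge6$ which are not locally conformally flat. They also construct solutions whose energy tends to the spherical value from above, but such solutions give no lower bound for $\lm^+$. For the case of tori, see \cite{AmH,KMP}.

For a connected compact spin manifold $M$ with non-empty boundary and a chirality operator, Raulot \cite{Ra} introduced the chiral bag invariant
\[
\lm(M,\pa M):=\inf_{\bar g\in[g]}|\lambda_1(\bar g)|\Vol(M,\bar g)^{\frac1n}.
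\]
Here $\lambda_1$ is the eigenvalue of least modulus under the chiral bag condition. His main theorem is
\begin{equation}\label{raulot}
\lm(M,\pa M)\le\lm(\Sp^n_+,\pa\Sp^n_+)=\frac n2\Big(\frac{\omega_n}2\Big)^{\frac1n}.
\end{equation}
In \cite{RaG} he showed that \eqref{raulot} is strict if some boundary point has a conformally flat neighbourhood with umbilic boundary and a non-zero chiral mass operator.

We prove the reverse of \eqref{raulot} for two families of manifolds, and so compute their invariant exactly. Call a compact spin surface \emph{planar} if it is diffeomorphic to a smooth domain of $\R^2$ with the induced spin structure.

\begin{theorem}\label{main}
Let $(M^n,g,\sigma)$ be either
\begin{enumerate}
\item[(a)] a connected planar spin surface with an arbitrary Riemannian metric, or
\item[(b)] the product $[0,\ell]\times\Sp^{n-1}$, where $n\ge4$ is even and $\ell$ is larger than a constant depending on $n$.
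\end{enumerate}
Then
\[
\lm(M,\pa M)=\lm(\Sp^n_+,\pa\Sp^n_+)=\frac n2\Big(\frac{\omega_n}2\Big)^{\frac1n},
\]
and no metric attains the infimum unless $M$ is a disc.
\end{theorem}

The spinor bundle has a chirality operator only when $n$ is even, so every dimension occurring in \eqref{raulot} is covered. The hypothesis in (a) is optimal: on any other spin surface the invariant takes arbitrarily small values. On the annulus we decide the equality case for all metrics and both spin structures (Theorem~\ref{surfaces}). Part (b) comes by doubling from the next result, which answers the question on \eqref{closed} negatively in every dimension.

\begin{theorem}\label{mainclosed}
Let $n\ge2$ and let $X_L=(\R/L\Z)\times\Sp^{n-1}$ carry the product metric and the spin structure which is bounding (antiperiodic) on each circle factor. If $L$ is large enough, then
\[
\lm^+(X_L)=\frac n2\,\omega_n^{\frac1n},
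\]
and no metric attains the infimum. The same holds for the first negative eigenvalue.
\end{theorem}

Sections~\ref{cbbc} and~\ref{vc} reduce the statements on cylinders to the non-existence of solutions of small energy for a nonlinear Dirac equation. Section~\ref{sphere} computes the interaction of two spherical solutions. In Section~\ref{cyl} we show that a solution of small energy would be close to an alternating sum of such solutions, and that the alternating signs raise the energy at every concentration scale. Surfaces are treated in Section~\ref{surf} by a different method. There we replace the complement of the domain by a non-negative mass term, minimize over all such terms, and identify the minimizer by means of a holomorphic quadratic differential.

The earlier lower bounds come from the Yamabe problem with boundary. The Hijazi inequality of \cite{RaH}, whose weighted version and equality case are studied by Zhang \cite{Zh}, reads
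\[
\lm(M,\pa M)^2\ge\frac n{4(n-1)}\,\mu(M,\pa M)\quad(n\ge3),\qquad \lm(M,\pa M)^2\ge2\pi\chi(M)\quad(n=2),
\]
where $\mu$ is the Yamabe invariant. It cannot give Theorem~\ref{main}. Indeed the Yamabe invariant of a cylinder is smaller than that of the hemisphere \cite{Es}, and $\chi(M)\le0$ as soon as a planar domain has a hole. For the Euclidean metric on a simply connected domain, the bound $\lambda_1^2\Vol\ge2\pi$ was also obtained in \cite{BFSV}. For Euclidean metrics the constant is not sharp; see the Faber--Krahn inequality of Ammari and Qiu \cite{AQ}. Theorem~\ref{main}(a) concerns all metrics, and its constant is sharp in each conformal class. We do not obtain a list of all equality cases in \eqref{raulot}, and our thresholds for $\ell$ and $L$ are not explicit.

\section{Chiral bag boundary condition}\label{cbbc}

We write $D$ for the Dirac operator, ``$\cdot$'' for Clifford multiplication and $\nu$ for the inner unit normal. A chirality operator is a parallel unitary involution $\Gamma$ of the spinor bundle which anticommutes with tangent vectors. The chiral bag condition is
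\begin{equation}\label{bc}
\nu\cdot\Gamma\psi=\psi\qquad\text{on }\pa M.
\end{equation}
It is elliptic, self-adjoint and conformally invariant, and replacing $\Gamma$ by $-\Gamma$ only changes the sign of the spectrum \cite{Ra}. Under the usual identification of spinor bundles,
\[
D_{f^2g}\big(f^{-\frac{n-1}2}\psi\big)=f^{-\frac{n+1}2}D_g\psi .
\]
It is known that $D$ is invertible under \eqref{bc}. Indeed, Green's formula gives
\begin{equation}\label{green}
2\re\int_M\la D\psi,\Gamma\psi\ra=\int_{\pa M}|\psi|^2 ,
\end{equation}
so a harmonic spinor vanishes on $\pa M$, and hence everywhere by unique continuation.

Cylinders can be doubled as follows. Let $\psi$ satisfy \eqref{bc} on $[0,\ell]\times\Sp^{n-1}$. Identify the fibres along the $t$-lines by parallel transport, and set
\begin{equation}\label{double}
\widetilde\psi(t)=\psi(t),\qquad\widetilde\psi(-t)=\pa_t\cdot\Gamma\psi(t)\qquad(0\le t\le\ell).
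\end{equation}
The unitary involution $\pa_t\cdot\Gamma$ anticommutes with $\pa_t$ and commutes with vectors tangent to $\Sp^{n-1}$. Hence this reflection commutes with $D$. Since $\nu=\pa_t$ at $t=0$, there is no jump there. Since $\nu=-\pa_t$ at $t=\ell$, we have $\widetilde\psi(-\ell)=-\widetilde\psi(\ell)$. Thus $\widetilde\psi$ is a spinor on $X_{2\ell}$ for the spin structure of Theorem~\ref{mainclosed}.

\section{Variational characterization}\label{vc}

Throughout the paper,
\[
p=\frac{2n}{n+1},\qquad q=\frac{2n}{n-1},\qquad \mathcal J(\psi)=\frac{\|D\psi\|_p^2}{\big|\int\re\la D\psi,\psi\ra\big|}.
\]
The equation
\begin{equation}\label{Y}
D\psi=\frac n2|\psi|^{q-2}\psi
\end{equation}
is conformally invariant, and so are $\mathcal J(\psi)$, $\|\psi\|_q$ and $\|D\psi\|_p$. We use the following known results. In part (ii), only manifolds with invertible $D$ will be needed.

\begin{proposition}\label{var}
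{\rm(i)} {\rm\cite{Ra}} The invariant $\lm(M,\pa M)$ is the infimum of $\mathcal J$ over the $H^1$ spinors satisfying \eqref{bc}.

{\rm(ii)} {\rm\cite{AmH,Am09}} On a closed manifold, $\lm^+$ is the infimum of $\mathcal J$ over the spinors with $\int\la D\psi,\psi\ra>0$. If \eqref{closed} is strict, then \eqref{Y} has a $C^1$ solution with $\int|\psi|^q=(2\lm^+/n)^n$.
\end{proposition}

\begin{remark}\label{attain}
{\rm Suppose that a metric attains one of these invariants, with value $\Lambda$, and let $\psi$ be a corresponding eigenspinor with eigenvalue $\lambda$. H\"older's inequality gives $\Lambda\le\mathcal J(\psi)\le|\lambda|\Vol^{1/n}=\Lambda$, so $|\psi|$ is constant. A multiple of $\psi$ therefore solves \eqref{Y}, for $D$ or for $-D$, with $\int|\psi|^q=(2\Lambda/n)^n$.}
\end{remark}

\begin{remark}
{\rm For surfaces, the proof of \eqref{raulot} in \cite{Ra} is written for a connected boundary, but the matter is local. Cutting off the extremal spinor of the half-plane at radius $R$ changes $\mathcal J$ by $o(1)$ as $R\to\infty$. After a dilation, the resulting spinor is supported in an isothermal half-disc at a boundary point of $M$. Proposition~\ref{var}(i) then gives \eqref{raulot}.}
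\end{remark}

\section{The case of the sphere}\label{sphere}

We regard $\R^n$ as the boundary of the half-space $\R^{n+1}_+$, and spinors on $\R^n$ as maps into the spinor module $\Sigma_n$. For a unit vector $\Phi\in\Sigma_n$, the map
\[
\iota:\R^{n}\times\R\to\Sigma_n,\qquad\iota(y,\tau)=\tau\Phi+y\cdot\Phi,
\]
is a real linear isometry onto its image. For $z=(a,\mu)\in\R^n\times(0,\infty)$, set
\[
f_z(x)=\frac{2\mu}{|z-x|^2},\qquad\kappa_{z}(x)=\kappa_{z,\Phi}(x)=(2\mu)^{\frac{n-1}2}\,\iota\Big(\frac{z-x}{|z-x|^n}\Big).
\]
Then
\[
|\kappa_z|^{q-2}=f_z,\qquad D\kappa_z=\frac n2f_z\kappa_z,\qquad\int_{\R^n}|\kappa_z|^q=\int_{\R^n}f_z^n=\omega_n.
\]
In the round metric $f_z^2dx^2$, the spinor $\kappa_z$ becomes a unit Killing spinor, $\nabla_Y\kappa=-\frac12Y\cdot\kappa$. The spinors $\kappa_{z,\Phi}$ form a manifold $\mathcal B\subset L^q$ of real dimension $(n+1)+(2\dim_\CC\Sigma_n-1)$.

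Isolated points are removable for $L^q$ solutions of \eqref{Y} and of its linearization. This is because $p<n$, so that cut-off functions shrinking to a point satisfy $\|\nabla\chi\|_p\to0$. In particular, $L^q$ solutions on $\R^n$ correspond to solutions in $W^{1,p}(\Sp^n)\subset H^{1/2}(\Sp^n)$. We need the classification of ground states by Borrelli, Malchiodi and Wu.

\begin{theorem}[\cite{BMW}]\label{bmw}
Let $n\ge2$. A non-zero solution of \eqref{Y} on $\R^n$ with $\int|\psi|^q\le\omega_n$ belongs to $\mathcal B$.
\end{theorem}

The non-degeneracy of $\mathcal B$ is also known (see \cite{Is}). We include a short proof.

\begin{lemma}\label{nondeg}
Let $N(\psi)=|\psi|^{q-2}\psi$ and $\kappa\in\mathcal B$. The $L^q$ solutions of $Dw=\frac n2N'(\kappa)w$ are the elements of $T_\kappa\mathcal B$.
\end{lemma}

\begin{proof}
Tangent vectors are solutions, so it suffices to bound the dimension of the space of solutions. On the sphere on which $\kappa$ is a unit Killing spinor, a solution is smooth and satisfies
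\[
\Big(D-\frac n2\Big)w=\frac n{n-1}\,\alpha\kappa,\qquad\alpha=\re\la w,\kappa\ra .
\]
The connection $\widehat\nabla_Y=\nabla_Y+\frac12Y\cdot$ is metric, $\widehat\nabla\kappa=0$, and $\widehat\nabla^*\widehat\nabla=(D+\frac n2-1)(D-\frac n2)$. Hence
\[
d^*d\alpha=\re\la\widehat\nabla^*\widehat\nabla w,\kappa\ra=\frac n{n-1}\re\la\nabla\alpha\cdot\kappa+(n-1)\alpha\kappa,\kappa\ra=n\alpha .
\]
So $\alpha$ lies in a space of dimension $n+1$. If $\alpha=0$, then $w$ is a Killing spinor with $\re\la w,\kappa\ra=0$. These form a space of real dimension $2\dim_\CC\Sigma_n-1$.
\end{proof}

The next estimate provides the sign on which Theorem~\ref{mainclosed} rests. Its uniformity as $\mu\to0$ is essential.

\begin{proposition}\label{inter}
Let $z=(a,\mu)$ with $|z|=1$, fix $\Phi$, and put
\[
I(t)=\int_{\R^n}f_z\re\la\kappa_z,\kappa_{tz}\ra\,dx .
\]
Then $I(1/t)=I(t)$, and there is $C=C(n)$ such that
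\[
C^{-1}t^{\frac{n-1}2}\mu^n\le I(t)\le C\,t^{\frac{n-1}2}\mu^n\qquad\text{for }0<t\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
We have $\frac n2I(t)=\int\re\la D\kappa_z,\kappa_{tz}\ra$, so the first assertion follows from the symmetry of $D$ and a dilation. Below, $c_n$ denotes positive constants depending only on $n$. Since $\iota$ is an isometry,
\[
I(t)=c_nt^{\frac{n-1}2}\mu^n\int_{\R^n}\frac{(z-x,tz-x)}{A^{\frac n2+1}B^{\frac n2}}\,dx,\qquad A=|z-x|^2,\quad B=|tz-x|^2 .
\]
We insert the identity
\[
A^{-\frac n2-1}B^{-\frac n2}=c_n\int_0^1s^{\frac n2}(1-s)^{\frac n2-1}\big(sA+(1-s)B\big)^{-n-1}ds
\]
and put $y=x-(s+(1-s)t)a$. Then $sA+(1-s)B=|y|^2+\Delta$, where
\[
\Delta=s(1-s)(1-t)^2|a|^2+s\mu^2+(1-s)t^2\mu^2 .
\]
Up to a term which is odd in $y$,
\[
(z-x,tz-x)=|y|^2-\Delta+\mu^2(1+t)\big(s+(1-s)t\big).
\]
The inversion $y\mapsto\Delta y/|y|^2$ shows that $\int(|y|^2-\Delta)(|y|^2+\Delta)^{-n-1}dy=0$. Therefore
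\[
I(t)=c_n(1+t)\,t^{\frac{n-1}2}\mu^{n+2}\int_0^1s^{\frac n2}(1-s)^{\frac n2-1}\big(s+(1-s)t\big)\Delta^{-\frac n2-1}ds .
\]
The integrand is now positive. Recall that $|a|^2=1-\mu^2$. For $s\ge\frac12$, the quantity $\Delta$ is comparable to $1-s+\mu^2$, so the integral over $[\frac12,1]$ is comparable to $\mu^{-2}$. For $s\le\frac12$, it is comparable to $s+t^2\mu^2$, so the integral over $[0,\frac12]$ is at most
\[
C\int_0^{1/2}\frac{s+t}{s+t^2\mu^2}\,ds\le C\Big(1+t\log\frac1{t\mu}\Big)\le C\mu^{-2}.\qedhere
\]
\end{proof}

\section{Cylinders of dimension $n\ge2$}\label{cyl}

Theorems~\ref{main}(b) and~\ref{mainclosed} will follow from the next statement.

\begin{theorem}\label{nonex}
Let $n\ge2$. If $L$ is large enough, every non-zero continuous solution of \eqref{Y} on $X_L$ satisfies $\int_{X_L}|\psi|^q>\omega_n$.
\end{theorem}

The proof uses a finite-dimensional reduction of the kind familiar from the scalar critical equation \cite{BC}, and used for \eqref{Y} in \cite{Is,WX}.

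Put $\ep=e^{-L}$. The cylinder $\R\times\Sp^{n-1}$ is $\R^n\setminus\{0\}$ with the metric $|x|^{-2}dx^2$. By conformal covariance, spinors on $X_L$ correspond to maps $\psi:\R^n\setminus\{0\}\to\Sigma_n$ such that
\begin{equation}\label{anti}
\psi(x)=-\ep^{-\frac{n-1}2}\psi(x/\ep).
\end{equation}
The minus sign expresses the choice of spin structure. The length of $\psi$ in the product metric is $|x|^{\frac{n-1}2}|\psi(x)|$. Conformally invariant integrals over $X_L$ can be computed with the Euclidean metric on any fundamental annulus
\begin{equation}\label{F}
F=\{r_0\ep^{\frac12}\le|x|<r_0\ep^{-\frac12}\}.
\end{equation}
The solutions of \eqref{Y} are the critical points of
\[
E(\psi)=\int_F\Big(\re\la D\psi,\psi\ra-\frac nq|\psi|^q\Big)dx,
\]
and they satisfy $E(\psi)=\frac12\int_F|\psi|^q$.

\begin{lemma}\label{sob}
For $L\ge1$, spinors on $X_L$ satisfy $\|D\psi\|_2\ge\frac{n-1}2\|\psi\|_2$ in the product metric, and $\|\psi\|_q\le C\|D\psi\|_p$ with $C=C(n)$.
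\end{lemma}

\begin{proof}
The first inequality follows from $D^2=-\pa_t^2+D_{\Sp^{n-1}}^2$. The Green kernel of the infinite cylinder has norm $c_n(|x||y|)^{\frac{n-1}2}|x-y|^{1-n}$. It is integrable near the diagonal and decays exponentially in the distance. Its alternating periodization is the Green kernel of $X_L$, so Schur's test gives $\|\psi\|_p\le C\|D\psi\|_p$ uniformly in $L$. On each piece of length one, the elliptic and Sobolev estimates bound the $L^q$ norm of $\psi$ by the $L^p$ norms of $\psi$ and $D\psi$ on a slightly larger piece. Summing, and using $q>p$, gives the result.
\end{proof}

\subsection{Expansion of the energy}

Fix $z=(a,\mu)$ with $|z|=1$ and a unit spinor $\Phi$. Write $\kappa=\kappa_z$ and $f=f_z$, and define
\[
\Theta=\sum_{k\in\Z}(-1)^k\kappa_{\ep^kz}=\kappa+\rho,\qquad\eta^2=L\,\ep^{\frac n2}\mu^n .
\]
The series converges locally smoothly on $\R^n\setminus\{0\}$, and $\Theta$ satisfies \eqref{anti}.

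\begin{proposition}\label{expansion}
Let $r_0$ range in a compact subset of $(0,\infty)$. There are $c,C>0$ such that, for $L$ large and uniformly in $z$ and $\Phi$,
\begin{gather}
|\rho|\le C|\kappa|\ \text{ on }F,\qquad\int_Ff|\rho|^2+\int_{\R^n\setminus F}f^n\le C\eta^2,\label{e1}\\
\Big\|D\Theta-\frac n2N(\Theta)\Big\|_{L^p(F)}\le C\eta,\label{e2}\\
E(\Theta)\ge\frac{\omega_n}2+c\,\ep^{\frac{n-1}2}\mu^n-C\eta^2.\label{e3}
\end{gather}
\end{proposition}

\begin{proof}
We group the terms of index $k$ and $-k$. For $t=\ep^k$ with $k\ge1$,
\[
\kappa_{tz}+\kappa_{z/t}=(2t\mu)^{\frac{n-1}2}\,\iota\Big(\frac{tz-x}{|tz-x|^n}+\frac{z-tx}{|z-tx|^n}\Big).
\]
On $F$ we have $|tz-x|\ge|x|/2$ and $|z-tx|\ge1/2$. Moreover, as a function of $x\in\R^{n+1}$, the argument of $\iota$ vanishes at $x=z$ and has uniformly bounded gradient for $|x-z|\le1/2$. Summing over $k$, we obtain on $F$
\begin{align*}
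|\rho|&\le C(\ep\mu)^{\frac{n-1}2}\min(|x-z|,1)\,(1+|x|^{1-n}),\\
b:=\sum_{k\ne0}f_{\ep^kz}^{\frac{n+1}2}&\le C(\ep\mu)^{\frac{n+1}2}(1+|x|^{-n-1}).
\end{align*}
Since $|\kappa|\ge(2\mu)^{\frac{n-1}2}(1+|x|)^{1-n}$, the first bound gives $|\rho|\le C|\kappa|$ on $F$. Integration gives
\begin{align*}
\int_Ff|\rho|^2&\le C\ep^{n-1}\mu^n\int_F\frac{1+|x|^{2-2n}}{1+|x|^2}\,dx\le CL\ep^{\frac n2}\mu^n,\\
\int_Fb|\kappa|&\le C\ep^{\frac{n+1}2}\mu^n\int_F\frac{1+|x|^{-n-1}}{|x-z|^{n-1}}\,dx\le C\ep^{\frac n2}\mu^n,\\
\int_Fb^p&\le C\ep^n\mu^n\int_F(1+|x|^{-2n})\,dx\le C\ep^{\frac n2}\mu^n .
\end{align*}
Outside $F$ we have $f\le C\mu(1+|x|)^{-2}$, so $\int_{\R^n\setminus F}f^n\le C\ep^{n/2}\mu^n$. This proves \eqref{e1}.

Every term of the series solves \eqref{Y}. Hence $|D\Theta-\frac n2N(\Theta)|\le C(f|\rho|+b)$ on $F$. By H\"older's inequality, $\|f\rho\|_{L^p(F)}^2\le\|f\|_n\int_Ff|\rho|^2$. Together with the bound on $\int_Fb^p$ and $p<2$, this gives \eqref{e2}.

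For \eqref{e3}, Proposition~\ref{inter} shows that, for $\ep$ small,
\[
S:=\int_{\R^n}f\re\la\kappa,\rho\ra=2\sum_{k\ge1}(-1)^kI(\ep^k)\le-c\,\ep^{\frac{n-1}2}\mu^n .
\]
The dilates of $F$ by powers of $\ep$ tile $\R^n\setminus\{0\}$. Unfolding the absolutely convergent sums gives
\[
\int_F\re\la D\Theta,\Theta\ra=\int_{\R^n}\re\la D\kappa,\Theta\ra=\frac n2(\omega_n+S),
\]
and also
\[
\int_{\R^n\setminus F}f|\kappa||\rho|\le\int_{\R^n\setminus F}f^n+\int_{\R^n\setminus F}f|\kappa||\Theta|=\int_{\R^n\setminus F}f^n+\int_Fb|\Theta|\le C\eta^2 .
\]
Taylor's formula and \eqref{e1} now yield
\[
\int_F|\Theta|^q=\int_Ff^n+q\int_Ff\re\la\kappa,\rho\ra+O(\eta^2)=\omega_n+qS+O(\eta^2).
\]
Thus $E(\Theta)=\frac12\omega_n-\frac n2S+O(\eta^2)$, which proves \eqref{e3}.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem~\ref{nonex}]
Suppose that $L_j\to\infty$ and that $\psi_j\neq0$ are continuous solutions on $X_{L_j}$ with $\int|\psi_j|^q\le\omega_n$. We pass to subsequences without comment.

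\emph{Step 1: convergence to an element of $\mathcal B$.}
Let $\delta_j^{-\frac{n-1}2}$ be the maximum of the length of $\psi_j$ in the product metric. The first inequality of Lemma~\ref{sob} and \eqref{Y} give $\delta_j\le\frac n{n-1}$. After a translation along the cylinder, the maximum is attained at a point $x_j$ with $|x_j|=1$. Take $r_0=1$ in \eqref{F}, and use the variable $y$ given by $x=x_j+\delta_jy$, spinors being multiplied by $\delta_j^{\frac{n-1}2}$. In this variable $\psi_j$ still solves \eqref{Y}, and
\[
|\psi_j(0)|=1,\qquad|\psi_j(y)|\le|x_j+\delta_jy|^{-\frac{n-1}2}.
\]
Let $\mathcal U=\R^n$ if $\delta_j\to0$, and $\mathcal U=\R^n\setminus\{-\lim x_j/\delta_j\}$ otherwise. Each compact subset of $\mathcal U$ lies in the fundamental annulus $F_j$ for large $j$. By elliptic estimates, $\psi_j$ converges locally uniformly on $\mathcal U$ to a non-zero solution $\kappa_*$ with $\int|\kappa_*|^q\le\omega_n$. Theorem~\ref{bmw} gives $\kappa_*\in\mathcal B$. In particular no $L^q$ norm is lost in the limit, so
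\[
\mathbf 1_{F_j}\psi_j\to\kappa_*\quad\text{in }L^q(\R^n).
\]

\emph{Step 2: choice of parameters.}
There are $\kappa_j\to\kappa_*$ in $\mathcal B$ such that
\begin{equation}\label{orth}
\int_{\R^n}|\kappa_j|^{q-2}\re\la\mathbf 1_{F_j}\psi_j-\kappa_j,\zeta\ra=0\qquad\text{for all }\zeta\in T_{\kappa_j}\mathcal B .
\end{equation}
This follows from the implicit function theorem, since in local coordinates on $\mathcal B$ the Jacobian of these conditions at $\kappa_*$ is minus a Gram matrix.

In the variable $x$ we have $\kappa_j=\kappa_{z_j,\Phi_j}$ with $z_j=x_j+\delta_jz_j'$, where $z_j'$ converges in the open half-space. Hence $|z_j|$ has a finite positive limit. We dilate $x$ so that $|z_j|=1$. The parameter $r_0$ of $F_j$ then stays in a compact subset of $(0,\infty)$, and Proposition~\ref{expansion} applies. Let $\Theta_j=\kappa_j+\rho_j$, $\mu_j$ and $\eta_j$ be the corresponding objects, and put $w_j=\psi_j-\Theta_j$. This is a spinor on $X_{L_j}$.

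We return to the variable $y$. By \eqref{e1}, $\int_{F_j}|\rho_j|^q\le C\eta_j^2\to0$, so $\mathbf 1_{F_j}\Theta_j\to\kappa_*$ in $L^q$. We have
\[
\mathbf 1_{F_j}\psi_j-\kappa_j=\mathbf 1_{F_j}w_j+\mathbf 1_{F_j}\rho_j-\mathbf 1_{\R^n\setminus F_j}\kappa_j .
\]
Thus \eqref{orth}, \eqref{e1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{almost}
\Big|\int_{F_j}|\kappa_j|^{q-2}\re\la w_j,\zeta\ra\Big|\le C\eta_j\|\zeta\|_q\qquad\text{for all }\zeta\in T_{\kappa_j}\mathcal B .
\end{equation}

\emph{Step 3: the remainder is $O(\eta_j)$.}
By \eqref{e2},
\begin{equation}\label{eqw}
Dw_j=\frac n2\big(N(\psi_j)-N(\Theta_j)\big)+O(\eta_j)\quad\text{in }L^p(F_j).
\end{equation}
Suppose that $\tau_j=\|w_j\|_{L^q(F_j)}$ satisfies $\tau_j/\eta_j\to\infty$. Let $W$ be a weak $L^q$ limit of $W_j=\mathbf 1_{F_j}w_j/\tau_j$. The map $N:L^q\to L^p$ is of class $C^1$, so
\begin{equation}\label{lin}
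\Big\|\tau_j^{-1}Dw_j-\frac n2N'(\kappa_*)W_j\Big\|_{L^p(F_j)}\to0 .
\end{equation}
It follows that $W$ solves the linearized equation on $\mathcal U$, and hence on $\R^n$. By Lemma~\ref{nondeg} it belongs to $T_{\kappa_*}\mathcal B$, and \eqref{almost} forces $W=0$.

By interior estimates and Rellich's theorem, $W_j\to0$ in $L^p_{\rm loc}(\mathcal U)$. The coefficient $N'(\kappa_*)$ is bounded, and its $L^n$ norm outside a large compact subset of $\mathcal U$ is arbitrarily small. Since $\frac1p=\frac1n+\frac1q$, we get $N'(\kappa_*)W_j\to0$ in $L^p(\R^n)$. Now \eqref{lin} gives $\|Dw_j\|_{L^p(F_j)}=o(\tau_j)$, contrary to Lemma~\ref{sob}. So $\tau_j\le C\eta_j$, and \eqref{eqw} gives $\|Dw_j\|_{L^p(F_j)}\le C\eta_j$.

\emph{Step 4: conclusion.}
As $\psi_j$ is a critical point of $E$, Taylor's formula and H\"older's inequality give
\[
|E(\Theta_j)-E(\psi_j)|\le\tau_j\|Dw_j\|_{L^p(F_j)}+C\tau_j^2\le C\eta_j^2 .
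\]
By \eqref{e3},
\[
\frac12\int|\psi_j|^q=E(\psi_j)\ge\frac{\omega_n}2+\ep_j^{\frac{n-1}2}\mu_j^n\big(c-CL_je^{-L_j/2}\big)>\frac{\omega_n}2
\]
for large $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainclosed}]
If \eqref{closed} were strict, or if the infimum were attained, then Proposition~\ref{var}(ii) or Remark~\ref{attain} would give a solution excluded by Theorem~\ref{nonex}. Reversing the sign of Clifford multiplication changes $D$ into $-D$ and affects none of the arguments. This covers the negative eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $\psi$ satisfy \eqref{bc}, and let $\widetilde\psi$ be its double \eqref{double}. By Theorem~\ref{mainclosed}, for $\ell$ large,
\[
2^{\frac1n}\mathcal J(\psi)=\mathcal J(\widetilde\psi)\ge\frac n2\,\omega_n^{\frac1n}.
\]
Proposition~\ref{var}(i) and \eqref{raulot} give the value of the invariant. If it were attained, the double of the spinor of Remark~\ref{attain} would be a continuous solution of \eqref{Y}, for $D$ or $-D$, with $\int|\widetilde\psi|^q=\omega_n$. Theorem~\ref{nonex} excludes this.
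\end{proof}

\section{The case of surfaces with boundary}\label{surf}

In dimension two we need no assumption on the conformal class. The following statement contains Theorem~\ref{main}(a).

\begin{theorem}\label{surfaces}
Let $(M,\sigma)$ be a connected compact spin surface with non-empty boundary.
\begin{enumerate}
\item[(i)] If $(M,\sigma)$ is planar, every metric satisfies $\lambda_1(g)^2\Vol(M,g)\ge2\pi$, with equality only for round hemispheres. Hence $\lm(M,\pa M)=\sqrt{2\pi}$ for every conformal class.
\item[(ii)] If $(M,\sigma)$ is not planar, the infimum of $\lm(M,\pa M)$ over all conformal classes is zero.
\item[(iii)] If $M$ is an annulus with its non-planar spin structure, then $\lm(M,\pa M)<\sqrt{2\pi}$ for every conformal class.
\end{enumerate}
\end{theorem}

On $\R^2=\CC$ we write $\psi=(u,v)$, with $Y\cdot(u,v)=(-\bar Yv,Yu)$ and $\Gamma(u,v)=(u,-v)$. Then $D(u,v)=(-2\pa v,2\db u)$, and \eqref{bc} reads $v=\nu u$.

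\subsection{A problem on the whole plane}

The chiral bag condition arises as the limit of a large mass term outside the domain, an idea which goes back to Berry and Mondragon \cite{BM}. We allow all non-negative mass terms at once.

\begin{definition}
Let $\mathcal Z$ be the set of pairs $(f,m)$ of non-negative functions in $L^2(\CC)$ for which the system
\begin{equation}\label{sys}
2\db u=(f+m)v,\qquad-2\pa v=(f-m)u
\end{equation}
has a non-zero solution $\psi=(u,v)\in L^4(\CC)$.
\end{definition}

Let $P=(2\db)^{-1}$, and let $P^*=(-2\pa)^{-1}$ be its adjoint. Both map $L^{4/3}$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. For non-negative $f,m\in L^2$ and for $v\in L^4$, put
\[
Q(f,m;v)=\int(f+m)|v|^2-\int(f-m)\,\big|P\big((f+m)v\big)\big|^2 .
\]
This is a weighted analogue, on the whole plane, of the quadratic form used in \cite{ABLO}.

\begin{lemma}\label{crit}
If $Q(f,m;v)<0$ for some $v$, then $(tf,tm)\in\mathcal Z$ for some $t\in(0,1)$.
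\end{lemma}

\begin{proof}
Let $h=\sqrt{f+m}$ and $K=hP^*(f-m)Ph$, a self-adjoint operator on $L^2$. For $h_1,h_2\in L^4$ the operator $h_1Ph_2$ is compact on $L^2$, as one sees by approximating $h_1$ and $h_2$ by test functions. So $K$ is compact. Since $Q=\|hv\|_2^2-(Khv,hv)$, it has an eigenvector $\xi$ with eigenvalue $t^{-2}>1$. Put $u_0=P(h\xi)\neq0$ and $v_0=tP^*((f-m)u_0)$. Then $thv_0=\xi$, so $(u_0,v_0)$ solves \eqref{sys} for $(tf,tm)$.
\end{proof}

\begin{proposition}\label{plane}
Every $(f,m)\in\mathcal Z$ satisfies $\int f^2\ge2\pi$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and equip pairs of real functions with the Hilbert norm $\|(f,m)\|^2=\int(f^2+\delta m^2)$. As $\delta$ is arbitrary, it suffices to show that the infimum of $\|\cdot\|^2$ on $\mathcal Z$ is at least $2\pi$.

\emph{Step 1: there is a minimizer.}
The argument is of the same type as the one for magnetic zero modes in \cite{FL}. Take a minimizing sequence $(f_j,m_j)$, with solutions normalized by $\|\psi_j\|_4=1$. By \eqref{sys} and the Calder\'on--Zygmund inequality, $\nabla\psi_j$ is bounded in $L^{4/3}$. A sequence with these two properties has, after rescalings $\psi_j\mapsto r_j^{1/2}\psi_j(a_j+r_j\,\cdot)$, a subsequence with a non-zero weak limit $\psi$ \cite{So}. The corresponding rescalings of $(f_j,m_j)$ preserve the norm, so we may assume that $(f_j,m_j)\rightharpoonup Z=(f,m)$. By Rellich's theorem $\psi_j\to\psi$ in $L^2_{\rm loc}$, and \eqref{sys} passes to the limit. Thus $Z\in\mathcal Z$ is a minimizer.

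\emph{Step 2: the Euler--Lagrange equation.}
We have $u=P((f+m)v)$ and $v=P^*((f-m)u)$. Hence $Q(Z;v)=0$, and the derivative of $Q(\,\cdot\,;v)$ at $Z$ in the direction $\dot Z=(\dot f,\dot m)$ is
\[
\int(\dot f+\dot m)|v|^2-\int(\dot f-\dot m)|u|^2-2\int(\dot f+\dot m)|v|^2=-(G,\dot Z),
\]
where
\[
G=\big(|\psi|^2,\ \delta^{-1}\theta\big),\qquad\theta=|v|^2-|u|^2 .
\]
Note that $(G,Z)=2\int(f+m)|v|^2>0$, since otherwise $u=0$ and then $v=0$.

Let $G_+$ be the componentwise positive part of $G$, and let $c>c_0:=(G,Z)/\|G_+\|^2$. For small $\tau>0$, the non-negative pair $Z_\tau=Z+\tau(cG_+-Z)$ satisfies $Q(Z_\tau;v)<0$. Lemma~\ref{crit} and minimality give $\|Z_\tau\|>\|Z\|$, so $(Z,cG_+-Z)\ge0$. Letting $c\to c_0$, we find
\[
\|Z\|^2\|G_+\|^2\le(G,Z)(G_+,Z)\le(G_+,Z)^2 .
\]
Thus $Z$ is a positive multiple of $G_+$. After multiplying $\psi$ by a constant,
\begin{equation}\label{EL}
f=|\psi|^2,\qquad m=\delta^{-1}\theta_+ .
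\end{equation}

\emph{Step 3: regularity.}
Write \eqref{sys} as $\psi=D^{-1}(V\psi)$ with $V\in L^2$, and fix $4<r<\infty$. Split $V=V_1+V_2$, with $V_1$ bounded and compactly supported and $\|V_2\|_2$ small. Then $D^{-1}V_2$ is a contraction on $L^4$ and on $L^4\cap L^r$, and $D^{-1}(V_1\psi)\in L^4\cap L^r$. So $\psi\in L^r$. By \eqref{EL}, the right-hand sides of \eqref{sys} are locally Lipschitz functions of $\psi$ with cubic growth. Hence $\psi\in W^{2,r}_{\rm loc}$ for all finite $r$. Also $|\db(u,\bar v)|\le C|(u,\bar v)|$ locally. By the Carleman similarity principle \cite{FHS}, $(u,\bar v)$ is locally the product of an invertible continuous matrix and a holomorphic map. The zeros of $\psi$ are therefore isolated.

\emph{Step 4: a holomorphic differential.}
We adapt Hopf's argument for spheres of constant mean curvature. Put
\[
T=\bar v\,\pa u-u\,\pa\bar v .
\]
Using $2\db u=(f+m)v$ and $2\db\bar v=-(f-m)\bar u$, we compute
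\begin{align*}
2\db T&=|v|^2\pa(f+m)-(f+m)\pa|v|^2+|u|^2\pa(f-m)-(f-m)\pa|u|^2\\
&=\big(|\psi|^2\pa f-f\pa|\psi|^2\big)+\big(\theta\,\pa m-m\,\pa\theta\big).
\end{align*}
Both brackets vanish almost everywhere by \eqref{EL}. So $T$ is entire. It is integrable because $\psi\in L^4$ and $\nabla\psi\in L^{4/3}$. Hence $T=0$.

It follows that $\gamma=v/\bar u$ is a holomorphic map from $\{\psi\ne0\}$ to the Riemann sphere. By \eqref{sys},
\begin{equation}\label{gauss}
\frac{2|\gamma'|}{1+|\gamma|^2}=\frac{2|\bar u\,\pa v-v\,\pa\bar u|}{|\psi|^2}=f+\frac{m\theta}{|\psi|^2}.
\end{equation}
This function is positive and square integrable. By Picard's theorem, $\gamma$ has no essential singularity at the zeros of $\psi$ or at infinity. It is thus a non-constant rational map, and it covers the hemisphere $\{|\gamma|<1\}$, whose area is $2\pi$. Where $|\gamma|<1$ we have $\theta<0$, so $m=0$. Now \eqref{gauss} gives $\int f^2\ge2\pi$.
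\end{proof}

\subsection{Proof of Theorem~\ref{surfaces}}

\begin{proof}[Proof of {\rm(i)}]
Extend the metric to $\Sp^2$ and apply the uniformization theorem. We may then assume that $M=\overline\Omega\subset\CC$ and $g=e^{2\varphi}|dz|^2$. An eigenspinor with eigenvalue $\lambda$ corresponds to a solution, smooth on $\overline\Omega$, of
\begin{equation}\label{dom}
2\db u=fv,\qquad-2\pa v=fu\quad\text{in }\Omega,\qquad v=\nu u\quad\text{on }\pa\Omega,
\end{equation}
with $f=\lambda e^\varphi$. The substitution $(u,v)\mapsto(\bar v,\bar u)$ changes the sign of $f$, so we take $\lambda>0$. Formula \eqref{green} becomes
\[
\int_{\pa\Omega}|u|^2=\int_\Omega f|u|^2-\int_\Omega f|v|^2 .
\]
Let $d$ be the distance to $\Omega$, and let $\mathcal C$ be a thin exterior collar on which $d$ is smooth. Extend $u$ smoothly, with compact support in $\overline\Omega\cup\mathcal C$. For $t>1$ and $k>0$ set
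\[
U=e^{-kd}u,\qquad\hat f=tf\mathbf 1_\Omega,\qquad\hat m=k\mathbf 1_{\mathcal C},\qquad\hat v=t^{-1}v\,\mathbf 1_\Omega+2k^{-1}(\db U)\mathbf 1_{\mathcal C}.
\]
Then $U=P((\hat f+\hat m)\hat v)$, and
\[
Q(\hat f,\hat m;\hat v)=\frac1t\int_\Omega f|v|^2-t\int_\Omega f|u|^2+\int_{\mathcal C}\Big(\frac1k|2\db U|^2+k|U|^2\Big).
\]
Since $|2\db d|=1$ on $\mathcal C$, the last integral tends to $\int_{\pa\Omega}|u|^2$ as $k\to\infty$. So $Q$ tends to
\[
(t^{-1}-1)\int_\Omega f|v|^2-(t-1)\int_\Omega f|u|^2<0 .
\]
Lemma~\ref{crit} and Proposition~\ref{plane} give $t^2\int_\Omega f^2\ge2\pi$. Letting $t\to1$ proves $\lambda^2\Vol(M,g)\ge2\pi$. With \eqref{raulot}, this gives the value of $\lm$.

Suppose now that equality holds. Then $g$ minimizes $|\lambda_1|$ among \emph{all} metrics of the same area. Let $h$ be a trace-free symmetric endomorphism field with compact support in the interior. Let $D_\tau$ be the Dirac operator of $g_\tau=g(e^{\tau h}\cdot,\cdot)$, transported to the spinor bundle of $g$. The metrics $g_\tau$ have the same area form. For a first eigenspinor with $\|\psi\|_2=1$, the function
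\[
\tau\longmapsto\frac{\|D_\tau\psi\|_2^2}{(D_\tau\psi,\psi)}\ \ge\ |\lambda_1(g_\tau)|\ \ge\ \lambda
\]
has a local minimum at $\tau=0$. By the formula of Bourguignon and Gauduchon \cite{BG}, its derivative there is
\[
(\dot D\psi,\psi)=-\frac12\int_M\sum_{i,j}h_{ij}\re\la e_i\cdot\nabla_{e_j}\psi,\psi\ra .
\]
Hence the quadratic form $Y\mapsto\re\la Y\cdot\nabla_Y\psi,\psi\ra$ has zero trace-free part. This condition is conformally invariant, and in the flat metric the trace-free part is $\re(TY^2)$. So $T=0$.

By \eqref{gauss} with $m=0$, the map $\gamma=v/\bar u$ is a local isometry from $f^2|dz|^2=\lambda^2g$ to the unit sphere wherever $\psi\ne0$. It sends $\pa\Omega$ into the equator. By unique continuation, the zeros of $\psi$ are nowhere dense in $\Omega$ and in $\pa\Omega$. Thus $\lambda^2g$ has curvature one and geodesic boundary. By the Gauss--Bonnet formula $M$ is a disc, and hence a round hemisphere.
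\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The spin structure defines a function $\mathfrak q:H_1(M;\Z_2)\to\Z_2$ with $\mathfrak q(a+b)=\mathfrak q(a)+\mathfrak q(b)+a\cdot b$, which vanishes on a simple closed curve exactly when $\sigma$ is bounding on it \cite{Jo}. Suppose that $\mathfrak q$ vanishes on all simple closed curves. Then the genus is zero, as one sees by considering the curves $a$, $b$ and $a+b$ on a handle. Also $\sigma$ extends over discs glued to $\pa M$, so $(M,\sigma)$ is planar.

A non-planar surface therefore contains a simple closed curve on which $\sigma$ is not bounding. Choose a metric for which a neighbourhood of this curve is the flat cylinder $[0,\ell]\times\Sp^1$. This cylinder carries a parallel unit spinor $\Phi$ with $i\pa_t\cdot\Phi=\Phi$. For a fixed non-zero real $\chi\in C_c^\infty(0,1)$, the spinor $\psi=\chi(t/\ell)e^{it/\ell}\Phi$ satisfies $\mathcal J(\psi)=C\ell^{-1/2}$. Let $\ell\to\infty$ and apply Proposition~\ref{var}(i).
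\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
We use the spinors of Delaunay's unduloids, which play a similar role for tori in \cite{AmH}. The annulus is conformal to $\{x+iy:x\in\R/\ell\Z,\ 0\le y\le\pi\}$ for some $\ell>0$, and spinors are periodic in $x$. Suppose that $A,B$ are positive $\ell$-periodic solutions of
\[
A'=-\tfrac12A+fB,\qquad B'=\tfrac12B-fA,\qquad f=A^2+B^2 .
\]
Then
\[
u=e^{-iy/2}A-ie^{iy/2}B,\qquad v=e^{-iy/2}B+ie^{iy/2}A
\]
solve \eqref{dom}. So $1$ is an eigenvalue for the metric $f^2|dz|^2$, and $\lm^2\le\pi\int_0^\ell f^2dx$.

If $\ell\le2\pi$, take $A=B=\frac12$. This gives $\lm^2\le\pi^2/2<2\pi$. For $\ell>2\pi$ we use the first integral $2AB-f^2$. Let $0<\beta<\frac12$ and $\alpha=1-\beta$. The level $\alpha\beta$ of the first integral contains a closed orbit in the positive quadrant, along which
\[
(f')^2=(\alpha^2-f^2)(f^2-\beta^2).
\]
Writing $f^2=\alpha^2\cos^2\phi+\beta^2\sin^2\phi$, we get $\phi'=f$. The period $\int_0^\pi f^{-1}d\phi$ tends to $2\pi$ as $\beta\to\frac12$ and to infinity as $\beta\to0$. It therefore equals $\ell$ for some $\beta$. For this orbit,
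\[
\int_0^\ell f^2dx=\int_0^\pi f\,d\phi<\int_0^\pi\big(\alpha|\cos\phi|+\beta\sin\phi\big)d\phi=2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{AGHM}

\bibitem[AQ]{AQ} H.~Ammari and J.~Qiu, \emph{On the Dirac Faber--Krahn conjecture}, arXiv:2610.08665.

\bibitem[Am1]{Am03} B.~Ammann, \emph{A spin-conformal lower bound of the first positive Dirac eigenvalue}, Differential Geom. Appl. \textbf{18} (2003), 21--32.

\bibitem[Am2]{AmH} B.~Ammann, \emph{A variational problem in conformal spin geometry}, Habilitationsschrift, Universit\"at Hamburg, 2003.

\bibitem[Am3]{Am09} B.~Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. \textbf{17} (2009), 429--479.

\bibitem[AGHM]{AGHM} B.~Ammann, J.-F.~Grosjean, E.~Humbert and B.~Morel, \emph{A spinorial analogue of Aubin's inequality}, Math. Z. \textbf{260} (2008), 127--151.

\bibitem[AHM]{AHM} B.~Ammann, E.~Humbert and B.~Morel, \emph{Mass endomorphism and spinorial Yamabe type problems on conformally flat manifolds}, Comm. Anal. Geom. \textbf{14} (2006), 163--182.

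\bibitem[ABLO]{ABLO} P.~R.~S.~Antunes, R.~D.~Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities}, Comm. Math. Phys. \textbf{386} (2021), 781--818.

\bibitem[BC]{BC} A.~Bahri and J.-M.~Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem[BFSV]{BFSV} R.~D.~Benguria, S.~Fournais, E.~Stockmeyer and H.~Van Den Bosch, \emph{Spectral gaps of Dirac operators describing graphene quantum dots}, Math. Phys. Anal. Geom. \textbf{20} (2017); arXiv:1601.06607.

\bibitem[BM]{BM} M.~V.~Berry and R.~J.~Mondragon, \emph{Neutrino billiards: time-reversal symmetry-breaking without magnetic fields}, Proc. Roy. Soc. London Ser. A \textbf{412} (1987), 53--74.

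\bibitem[BMW]{BMW} W.~Borrelli, A.~Malchiodi and R.~Wu, \emph{Ground state Dirac bubbles and Killing spinors}, Comm. Math. Phys. \textbf{383} (2021), 1151--1180.

\bibitem[BG]{BG} J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.

\bibitem[Es]{Es} J.~F.~Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. \textbf{35} (1992), 21--84.

\bibitem[FHS]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[FL]{FL} R.~L.~Frank and M.~Loss, \emph{Existence of optimizers in a Sobolev inequality for vector fields}, Ars Inveniendi Analytica (2022).

\bibitem[Is]{Is} T.~Isobe, \emph{A perturbation method for spinorial Yamabe type equations on $S^m$ and its application}, Math. Ann. \textbf{355} (2013), 1255--1299.

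\bibitem[Jo]{Jo} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) \textbf{22} (1980), 365--373.

\bibitem[KMP]{KMP} M.~Karpukhin, A.~M\'etras and I.~Polterovich, \emph{Dirac eigenvalue optimisation and harmonic maps to complex projective spaces}, arXiv:2308.07875.

\bibitem[Ra1]{RaH} S.~Raulot, \emph{The Hijazi inequality on manifolds with boundary}, arXiv:math/0603510.

\bibitem[Ra2]{Ra} S.~Raulot, \emph{On a spin conformal invariant on manifolds with boundary}, arXiv:math/0609691.

\bibitem[Ra3]{RaG} S.~Raulot, \emph{Green functions for the Dirac operator under local boundary conditions and applications}, arXiv:math/0703197.

\bibitem[So]{So} S.~Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

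\bibitem[WX]{WX} J.~Wei and T.~Xu, \emph{Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation}, arXiv:2611.38828.

\bibitem[Zh]{Zh} M.~Zhang, \emph{A conformal lower bound of weighted Dirac eigenvalues on manifolds with boundary}, arXiv:2603.10875.

\end{thebibliography}

\end{document}
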